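\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kq}{\mathfrak{q}}
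\newcommand{\kz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\rem}{\mathrm{rem}}

\title{A short proof of the higher index theorem on finite-volume locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Hochs and Wang evaluated the terms of Selberg's trace formula, and the higher orbital integrals of Song and Tang, on the $K$-theoretic index of a Dirac operator on $G/K$. Their proof rests on fixed point theorems for proper actions and, through work of Barbasch and Moscovici, on Fourier inversion for unipotent and weighted orbital integrals. We give a direct proof that uses neither. The semisimple terms are found by integrating against an oscillating class function and applying stationary phase. The remainder term at the cusps is the signature of a finite matrix, which we read off from Weyl's character formula. The original statement needs three corrections, and we prove it in corrected form.
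\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected, noncompact, real semisimple Lie group with finite centre, $K<G$ a maximal compact subgroup and $\Gamma<G$ a lattice. When $X=\Gamma\backslash G/K$ is not compact, the index of a Dirac operator on $X$ receives contributions from the cusps. In real rank one, Barbasch and Moscovici \cite{BM} computed these by inserting the heat kernel into the trace formula of Osborne and Warner \cite{OW,War}. One of their terms was later corrected by Stern \cite{St}.

Guo, Hochs and Wang \cite{GHW} lifted this result to $K$-theory. They view the invariant terms of the trace formula as traces on an algebra of rapidly decaying functions on $G$, and evaluate each of them on a higher index. They do the same for the cyclic cocycles of Song and Tang \cite{ST}. For semisimple elements they use the fixed point theorems of \cite{HW,HST} and an analysis of fixed point sets in $G/T$. For the other terms they quote \cite{BM}, which depends on the Fourier inversion formulas of Barbasch \cite{Bar} and Arthur \cite{Art}. Song's extension to Hecke operators \cite{So} also uses such inversion formulas. Another route to the semisimple terms goes through Bismut's formula for orbital integrals \cite{BS}.

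Our aim is to prove all three index theorems of \cite{GHW} without fixed point theorems, discrete series or Fourier inversion on $G$. The proof has three steps.
\begin{enumerate}
\item A smooth class function on $G$ defines a trace, whose value on the index is an integral over $K$. Orbital integrals are limits of class functions of the form $\gamma e^Y\mapsto e^{iB(Y,Y)/2s}$, where $B$ is the Killing form. So stationary phase computes them, for regular and singular $\gamma$ alike.
\item On functions invariant under the unipotent radical of a parabolic subgroup $MAN$, the Dirac operator becomes $c(z)+D'$, with $D'$ a Dirac-type operator for $M$. This reduces higher orbital integrals to the first step.
\item In real rank one, $D'$ is a finite matrix, and the two scattering terms are determined by its kernel and its spectral asymmetry. The unipotent integrals only see the leading short-time term of the heat kernel.
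\end{enumerate}
We use finite propagation speed, the short-time heat expansion, Parthasarathy's formula, the Weyl formulas and the slice theorem for conjugation. The construction of the functionals is taken from \cite{HC,ST,OW,War}. This includes the trace formula itself, which underlies the definition of the remainder term. No result of \cite{GHW} is used. The corrections to its statements are explained in Subsection \ref{sec compare}.

Several ideas come from earlier work. For regular elements, step 1 amounts to the known computation of orbital integrals of pseudo-coefficients \cite{Lab,Ren}. Our passage to singular elements replaces Harish-Chandra's limit formula, and is in the spirit of Vergne's proof of Rossmann's formula \cite{Ver}. The reduction to $M$ is due to Hochs, Song and Tang \cite{HST}; we give a shorter argument for $G/K$. The cusp term is interpreted as an eta invariant in \cite{St,BBC}. The matrix in step 3 is a form of Kostant's cubic Dirac operator, whose spectral asymmetry was studied by Goette \cite{Goe}.

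\section{A higher index}

\subsection{An algebra of rapidly decaying kernels}\label{sec alg}

Let $\kg=\kk\oplus\kp$ be the Cartan decomposition, with involution $\theta$ and inner product $\langle X,Y\rangle=-B(X,\theta Y)$. Suppose that $\dim\kp=2m$. Let $\Delta$ be the graded spinor module of $\kp$, with $c(X)^2=-|X|^2$. In an orthonormal basis $\{X_j\}$ of $\kp$, an element $Z\in\kk$ acts on it by
\begin{equation}\label{eq spin}
\Delta(Z)=\tfrac14\sum_{j,k}\langle[Z,X_j],X_k\rangle\, c(X_j)c(X_k).
\end{equation}
Let $W$ be an irreducible representation of the spin cover of $K$ such that $V=\Delta\otimes W$ descends to $K$. The Dirac operator on $(C^\infty(G)\otimes V)^K$ is $D_W=\sum_jR(X_j)\otimes c(X_j)$.

It is convenient to allow slightly more general data $(L,V,D)$. Here $L$ is $G$ or the factor $M$ of a parabolic subgroup, $V$ is a graded finite-dimensional unitary representation of $K_L=K\cap L$, and $D$ is an odd, self-adjoint, $L$-invariant operator of Dirac type on $(C^\infty(L)\otimes V)^{K_L}$. We write $\chi_V(k)=\str V(k)$ for the supercharacter, and give $K_L$ volume one.

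Let $\cS(L)$ consist of the smooth functions whose left and right derivatives all decay faster than any exponential of the distance to $e$. Let $\cA(L,V)$ be the algebra of $\kappa\in\cS(L)\otimes\End(V)$ with $\kappa(kxk')=V(k)\kappa(x)V(k')$ for $k,k'\in K_L$. It acts on sections by $(\kappa v)(g)=\int_L\kappa(x)v(gx)\,dx$. We identify operators with their kernels, so $\str\kappa$ is a function on $L$.

Let $\cF$ be the space of functions $\varphi$ on $\R$ such that $\hat\varphi$ and all its derivatives decay faster than any exponential. We use the following standard consequence of unit propagation speed \cite{CGT}. For any $\eta>0$, each derivative of the kernel of $\varphi(D)$ at $x$ is bounded by a constant times a finite sum of integrals
\begin{equation}\label{eq cgt}
\int_{|\xi|\ge d(K_L,xK_L)-\eta}|\hat\varphi^{(j)}(\xi)|\,d\xi .
\end{equation}
So $\varphi(D)\in\cA(L,V)$ if $\varphi\in\cF$. If $\hat\varphi$ is supported in $[-t,t]$, then the kernel is supported where $d(K_L,xK_L)\le t$.

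\subsection{Construction of the index}

Following \cite{CM}, put
\[
p(D)=\begin{pmatrix}e^{-D^-D^+}&e^{-D^-D^+/2}\,\frac{1-e^{-D^-D^+}}{D^-D^+}D^-\\ e^{-D^+D^-/2}D^+&1-e^{-D^+D^-}\end{pmatrix},\qquad p_0=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
and $\ind(D)=[p(D)]-[p_0]\in K_0(\cA(L,V))$. For $D=D_W$, this is the class $\Psi_*(\ind_{S,G}(D_W))$ of \cite{GHW}.

A conjugation-invariant continuous functional $\tau$ on $\cS(L)$ gives a trace $\tau\circ\tr$ on $\cA(L,V)$. Rescaling $D$ changes $p(D)$ by a homotopy, so for any such trace and any $t>0$,
\begin{equation}\label{eq heat}
\tau(\ind(D))=\tau(h_t),\qquad h_t:=\str e^{-tD^2}.
\end{equation}
We need the following form of the McKean--Singer argument.

\begin{lemma}\label{lem MS}
Let $\tau$ be a conjugation-invariant distribution on $L$, and let $\varphi\in\cF$ be even. If $\hat\varphi$ has compact support, then $\tau(\str\varphi(D))$ depends only on $\varphi(0)$. If $\tau$ is continuous on $\cS(L)$, then $\tau(\str\varphi(D))=\varphi(0)\,\tau(\ind(D))$, with no condition on the support.
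\end{lemma}

\begin{proof}
By linearity and \eqref{eq heat}, it is enough to prove that $\tau(\str\varphi(D))=0$ if $\varphi(0)=0$. Then $\varphi(x)=x^2\psi(x)$ with $\psi\in\cF$, and $\hat\psi$ has compact support if $\hat\varphi$ does. So $2\varphi(D)=D\kappa+\kappa D$ with $\kappa=D\psi(D)$ odd. The kernel of $D\kappa$ involves left derivatives of $\kappa$, and that of $\kappa D$ involves right derivatives. Invariance says that $\tau(L(X)f+R(X)f)=0$, so $\tau\circ\str$ vanishes on this supercommutator.
\end{proof}

\section{Index theorems}

Fix a maximal torus $T<K$, with Weyl group $W_K$ and positive roots $R^+(K)$. Let $\mu$ be the highest weight of $W$ plus half the sum of $R^+(K)$. For a group $L$ with a chosen system $R^+(L)$ of positive roots, let $\rho_L$ be their half-sum, and put
\[
\delta_L=\prod_{\alpha\in R^+(L)}(e^{\alpha/2}-e^{-\alpha/2}),\qquad d^L_\xi=\prod_{\alpha\in R^+(L)}\frac{(\xi,\alpha)}{(\rho_L,\alpha)}.
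\]
Subgroups containing $T$ inherit their positive systems. Weyl's character formula reads
\[
\delta_K\chi_W=\cN:=\sum_{w\in W_K}\det(w)e^{w\mu}.
\]
If $\rank(G)=\rank(K)$, we fix $R^+(G)\supset R^+(K)$ and grade $\Delta$ so that $\chi_\Delta=\delta_G/\delta_K$.

\subsection{Geometric traces}\label{sec geom}

For semisimple $\gamma\in L$, with centraliser $L_\gamma$, the orbital integral
\[
\tau_\gamma(f)=\int_{L/L_\gamma}f(x\gamma x^{-1})\,d(xL_\gamma)
\]
is continuous on Harish-Chandra's Schwartz space \cite{HC}, and hence on $\cS(L)$. Its value on an index depends only on the Haar measure on $L_\gamma$. If $T$ is a Cartan subgroup of $L$ and $\gamma\in T$, we take the Riemannian measure on $L_\gamma$ divided by
\begin{equation}\label{eq vol}
v_\gamma=\vol(T)\prod_{\alpha\in R^+(L_\gamma)}\frac{2\pi}{(\rho_{L_\gamma},\alpha)}.
\end{equation}
This is the usual normalisation, in which $|d^{L_\gamma}_\xi|$ is a formal degree for the identity component.

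Let $P=MAN$ be a cuspidal parabolic subgroup, $r=\dim A$, and $\gamma\in M$ semisimple. Write $\mathrm{H}(g)\in\ka$ for the logarithm of the $A$-component of $g\in KMAN$. The higher orbital integral is the continuous cyclic cocycle \cite[Theorem 3.5]{ST}
\begin{multline*}
\Phi_{P,\gamma}(\kappa_0,\dots,\kappa_r)=\int_{M/M_\gamma}\int_{K\times N}\int_{G^r}\det\bigl(\mathrm H(g_1\cdots g_rk),\dots,\mathrm H(g_rk)\bigr)\\
\tr\bigl(\kappa_0(kx\gamma x^{-1}nk^{-1}(g_1\cdots g_r)^{-1})\kappa_1(g_1)\cdots\kappa_r(g_r)\bigr)\,dg\,dk\,dn\,d(xM_\gamma).
\end{multline*}
For odd $r$, its pairing with $K_0$ is zero. For even $r$, its pairing with $[p]-[p_0]$ is a constant times $\Phi_{P,\gamma}(p-p_0,\dots,p-p_0)$. We fix the constant by requiring that, for the group $A$ itself, the spin Dirac operator has pairing $1$.

The subgroup $P$ is maximal cuspidal if and only if $M$ contains a maximal torus of $K$. We then take $T<M$, and orient $\ka$ so that the spinor module of $\ka^\perp\subset\kp$ has supercharacter $\delta_K\delta_M/\delta_{K_M}^2$. This is possible because $\ka^\perp\cong(\kp\cap\km)\oplus\kk/(\kk\cap\km)$ as representations of $T$.

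Now let $G$ have real rank one, with minimal parabolic subgroup $MAN$ and restricted root spaces $\kn=\kn_\lambda\oplus\kn_{2\lambda}$ of dimensions $m_1$ and $m_2$. Put $b=m_1/2+m_2$. Let $dg$ be the product of the Riemannian measure on $G/K$ and $dk$. For $n_0=e^Y$, with $Y\in\kn_{2\lambda}$ a unit vector, put
\[
\tau_{n_0}(f)=\int_0^\infty\!\!\int_Kf(ke^{xY}k^{-1})\,x^{b-1}\,dk\,dx,\qquad \tau_\lambda(f)=\int_N\int_Kf(knk^{-1})\,dk\,dn.
\]
By the decomposition $G=KAN$, the first is the orbital integral of $n_0$, for one choice of Haar measure on $G_{n_0}$. It is omitted if $m_2=0$.

\subsection{Spectral traces}

We keep the rank one assumption. Let $\Gamma$ have $l$ cusps, with parabolic subgroups $P_j=M_jA_jN_j$. As in \cite{GHW,OW}, assume that $\Gamma\cap P_j=Z_\Gamma(\Gamma\cap N_j)$, where $Z_\Gamma$ is the centre of $\Gamma$. We also assume that $Z_\Gamma$ acts trivially on $V$, which is needed for $V$ to define a bundle on $X$.

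Identify $\ka^*_\C$ with $\C$ using the unit vector $H_\ka\in\ka$ with $\lambda(H_\ka)>0$, and let $\rho_N=b\lambda$. Let $\pi_z$ be the sum of $l$ copies of the right regular representation on functions on $Z_\Gamma N\backslash G$ satisfying $v(ag)=a^{\rho_N+z}v(g)$. The constant terms of Eisenstein series define the scattering matrix $C(z)$. It is meromorphic, regular and unitary on $i\R$, and intertwines $\pi_z$ with $\pi_{-z}$. Put $\tau_\res(f)=\Tr(C(0)\pi_0(f))$.

Let $R^\Gamma_d$ be the discrete part of $L^2(\Gamma\backslash G)$. The trace formula takes the following form; see \cite[Theorem 8.4]{War} and \cite[pp.\ 293, 299]{OW}.

\begin{theorem}[Osborne--Warner]\label{thm OW}
There are constants $a_1,a_2,a_3$, depending on $\Gamma$, such that for $K$-finite, $Z_\Gamma$-invariant $f\in\cS(G)$, the remainder
\begin{multline*}
\tau_\rem(f):=\Tr R_d^\Gamma(f)+\tfrac14\tau_\res(f)-\sum_{(\gamma)\ \mathrm{semisimple}}\vol(\Gamma_\gamma\backslash G_\gamma)\tau_\gamma(f)\\
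-a_1\tau_\lambda(f)-a_2(\tau_{n_0}+\tau_{n_0^{-1}})(f)
\end{multline*}
equals
\[
a_3\int_\kn\int_Kf(ke^Yk^{-1})\log|Y_\lambda|\,dk\,dY+\frac1{4\pi}\int_\R\Tr\bigl(C(i\nu)^{-1}C'(i\nu)\pi_{i\nu}(f)\bigr)\,d\nu .
\]
Here $Y_\lambda$ is the component of $Y$ in $\kn_\lambda$. All terms converge, and are continuous in $f$ for fixed $K$-types.
\end{theorem}

Every term in the definition of $\tau_\rem$ is an invariant distribution or the trace of an intertwiner composed with a representation. So all of them, and $\tau_\rem$, are traces on $\cA(G,V)$, and \eqref{eq heat} applies.

\subsection{Index theorems: semisimple and non-semisimple cases}

If $T$ is a Cartan subgroup of $L$ and $\gamma\in T$, let $K_\gamma=K\cap L_\gamma$ and $W_\gamma=N_{K_\gamma}(T)/T$, and put
\[
I_L(\gamma)=\frac{(-1)^{(\dim(L/K_L)+\dim(L_\gamma/K_\gamma))/2}}{|W_\gamma|}\cdot
\frac{\sum_{w\in W_K}\det(w)\,e^{w\mu-\rho_L}(\gamma)\,d^{L_\gamma}_{w\mu}}{\prod_{\alpha\in R^+(L)\setminus R^+(L_\gamma)}(1-e^{-\alpha}(\gamma))}.
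\]

\begin{theorem}[Semisimple case]\label{thm ss}
Suppose that $\rank(G)=\rank(K)$, and let $\gamma\in G$ be semisimple.
\begin{enumerate}
\item[(a)] If $\gamma$ is central, then $\tau_\gamma(\ind(D_W))=e^{\mu-\rho_G}(\gamma)\,d^G_\mu$.
\item[(b)] If $\gamma$ is not elliptic, then $\tau_\gamma(\ind(D_W))=0$.
\item[(c)] If $\gamma\in T$, then $\tau_\gamma(\ind(D_W))=I_G(\gamma)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Higher cocycles]\label{thm higher}
Let $P=MAN$ be cuspidal and $\gamma\in M$ semisimple. If $P$ is not maximal cuspidal, then $\langle\Phi_{P,\gamma},\ind(D_W)\rangle=0$. If it is, then this pairing equals
\begin{enumerate}
\item[(a)] $|W_\gamma|^{-1}\sum_{w\in W_K}\det(w)\,e^{w\mu-\rho_M}(\gamma)\,d^M_{w\mu}$, if $\gamma$ is central in $M$;
\item[(b)] $0$, if $\gamma$ is not conjugate in $M$ to an element of $T$, in particular if it is not elliptic;
\item[(c)] $I_M(\gamma)$, if $\gamma\in T$.
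\end{enumerate}
\end{theorem}

For the last theorem, let $G$ have real rank one and $\rank(G)=\rank(K)$. Choose $T$ so that $\kt_M=\kt\cap\km$ is a Cartan subalgebra of $\km$. It has codimension one in $\kt$, and is the kernel of a noncompact root $\beta$. The roots orthogonal to $\beta$ restrict to the roots of $M$. Put
\[
R_0^+=\{\alpha;\ (\alpha,\beta)>0\}\cup R^+(M),\qquad\varepsilon=(-1)^{|R^+(G)\setminus R_0^+|}.
\]
Let $W_K^\mu$ be the set of $w\in W_K$ for which $w\mu|_{\kt_M}$ is strictly dominant for $M$. For such $w$, the number $d^M_{w\mu}$ is the dimension of the representation of $\km$ with highest weight $w\mu|_{\kt_M}-\rho_M$. Let $\mathcal H^+\subset(\pi_0\otimes V^+)^K$ be the subspace on which the Casimir element acts by $|\mu|^2-|\rho_G|^2$.

\begin{theorem}[Non-semisimple case]\label{thm cusp}
Suppose that $G$ has real rank one and $\rank(G)=\rank(K)$.
\begin{enumerate}
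\item[(a)] The number $(\tau_{n_0}+\tau_{n_0^{-1}})(\ind(D_W))$ is zero unless the noncompact simple factor of $\kg$ is $\mathfrak{su}(m,1)$ with $m$ even. In that case it equals
\[
\frac{4\,\varepsilon'\dim(W)}{(2m+2)^{m/2}\,\mathrm{area}(S^{2m-1})},
\]
where $\varepsilon'$ is the sign of $\prod_{\alpha\in R^+(G)\setminus R^+(K)}\alpha(\mathrm{diag}(i,\dots,i,-mi))$.
\item[(b)] $\tau_\lambda(\ind(D_W))=0$.
\item[(c)] $\tau_\res(\ind(D_W))=2\Tr(C(0)|_{\mathcal H^+})$. This is zero if $\mu$ is regular.
\item[(d)] With $\sgn(0)=0$, and whether or not $\mu$ is regular,
\[
\tau_\rem(\ind(D_W))=\frac{(-1)^m}{2}\,l\,\varepsilon\sum_{w\in W_K^\mu}\det(w)\sgn\bigl((w\mu,\beta)\bigr)\,d^M_{w\mu}.
\]
\end{enumerate}
\end{theorem}

Theorems \ref{thm ss}, \ref{thm higher} and \ref{thm cusp} are proved in Subsection \ref{sec proofs}.

\subsection{Relation with the original statements}\label{sec compare}

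We compare with the arXiv text of \cite{GHW}, where $\mu$ is written $\lambda+\rho_c$. Two differences are only matters of form.

First, Theorem \ref{thm higher} is stated there using multiplicities $m_U$ defined by $\Delta_{\kk/(\kk\cap\km)}\otimes W=\sum_U m_UU$. These satisfy $\cN=\sum_Um_U\,\delta_{K_M}\chi_U$. Since $I_M(\gamma)$ is linear in $\cN$, substituting gives that form. If $K_M$ is disconnected, $U$ should run over representations of its identity component.

Second, Theorem \ref{thm cusp}(d) is the general formula stated there, read with $R_0^+$ as above, with $\mu$ dominant for $R^+(G)$, and with $W_K^\mu$ as the set of coset representatives.

Three points need correction.
\begin{enumerate}
\item In the elliptic formulas, the weight $w\mu$ appears there with shifts. In particular the formal degree is $d^{G_\gamma}_{w(\mu-\rho_G+\rho_{G_\gamma})}$. The denominator also has $e^{\alpha}$ for $e^{-\alpha}$. Take $G=\mathrm{SU}(2,1)$, $\gamma=\mathrm{diag}(-1,-1,1)$ and $\dim W=1$, with the compact positive root not simple. Then $G_\gamma=K$ and that formula gives $0$. But $\gamma$ has one isolated fixed point in $G/K$, and its contribution $\chi_V(\gamma)/\det(1-\Ad\gamma|_\kp)$ is not zero.
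\item The formula stated there for Theorem \ref{thm cusp}(a) contains a factor depending on $\Gamma$, although the left hand side does not involve $\Gamma$, and the measure on $G_{n_0}$ is not specified. Both formulas are nonzero multiples of $\varepsilon'\dim(W)$. We give the constant for an explicit measure.
\item It is asserted there that $\tau_\rem(\ind(D_W))=0$ on real hyperbolic spaces of dimension at least $4$. This is false, and conflicts with the general formula stated just before it. For $G=\mathrm{Spin}(4,1)$, $\beta=e_1$, $R^+(G)=R_0^+$ and $\mu=(\mu_1,\mu_2)$ with $\mu_1>\mu_2>0$, part (d) gives $\frac l2(2\mu_2-2\mu_1)\neq0$.
\end{enumerate}

\section{Contributions from semisimple elements}

\subsection{Class functions}

Let $(L,V,D)$ be as in Subsection \ref{sec alg}. Fix an even $\varphi\in\cF$ with $\varphi(0)=1$ and $\hat\varphi$ supported in $[-1,1]$. Put $f_t=\str\varphi(tD)\in C_c^\infty(L)$.

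\begin{lemma}\label{lem class}
For every smooth class function $u$ on $L$ and every $t>0$,
\[
\int_Lu\,f_t\,dx=\int_{K_L}u\,\chi_V\,dk .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem MS}, the left hand side is independent of $t$. The columns of $v(x)=\int_{K_L}u(xk)V(k)\,dk$ are smooth sections. By equivariance of the kernel, the left hand side equals $\str\bigl((\varphi(tD)v)(e)\bigr)$. For $t\le1$ we may cut $v$ off outside a compact set. Then $\varphi(tD)v\to v$ in all Sobolev norms as $t\to0$, so the limit is $\str v(e)$.
\end{proof}

\subsection{A formula for orbital integrals}

\begin{proposition}\label{prop orb}
Suppose that $\chi_V$ vanishes outside the identity component $K_L^0$. Let $\gamma\in L$ be semisimple.
\begin{enumerate}
\item[(a)] If $\chi_V=0$, or if $\gamma$ is not conjugate to an element of $K_L^0$, then $\tau_\gamma(\ind(D))=0$.
\item[(b)] If $T$ is a Cartan subgroup of $L$ and $\delta_{K_L}^2\chi_V=\cN\delta_L$ on $\kt$, then $\tau_\gamma(\ind(D))=I_L(\gamma)$ for all $\gamma\in T$.
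\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem MS}, $\tau_\gamma(\ind(D))=\tau_\gamma(f_t)$. The conjugacy class of $\gamma$ is closed. If it misses $K_L$, then it misses the support of $f_t$ for small $t$, and we are done. So let $\gamma\in K_L$.

\emph{Step 1: an oscillating class function.} Let $\kz$ be the Lie algebra of $L_\gamma$. Let $\kz_\eta$ be the set of $Y\in\kz$ for which all eigenvalues of $\ad_\kg Y$ have modulus less than $\eta$. We use Harish-Chandra's slice theorem (see \cite[Part II]{Var} or \cite[Section 2]{Bou}). For small $\eta$, the map
\[
L\times_{L_\gamma}\kz_\eta\to L,\qquad[x,Y]\mapsto x\gamma e^Yx^{-1}
\]
is a diffeomorphism onto an open set, and the image of $L\times_{L_\gamma}\overline{\kz_{\eta/2}}$ is closed. Its Jacobian at $Y=0$ is $J=|\det(1-\Ad\gamma)_{\mathfrak l/\kz}|$.

Let $\psi$ be a smooth function of the characteristic polynomial of $\ad_\kg Y$, equal to $1$ near $Y=0$ and supported in $\kz_{\eta/2}$. For $s>0$, define a smooth class function by
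\[
u_s(x\gamma e^Yx^{-1})=\psi(Y)\,e^{iB(Y,Y)/2s},
\]
extended by zero. The form $B$ is nondegenerate on $\kz$; let $\sigma$ be its signature. Since $f_1$ has compact support, stationary phase in $Y$ and Lemma \ref{lem class} give
\begin{equation}\label{eq phase}
\int_{K_L}u_s\chi_V\,dk=\int_Lu_sf_1\,dx=(2\pi s)^{\dim\kz/2}e^{i\pi\sigma/4}J\,\bigl(\tau^0+o(1)\bigr)
\end{equation}
as $s\to0$. Here $\tau^0$ is $\tau_\gamma(\ind(D))$ computed with the Riemannian measure on $L_\gamma$. If $\gamma\notin K_L^0$, then $u_s$ vanishes on the identity component of $L$. This proves (a).

\emph{Step 2: the integral over $K_L$.} Assume the hypotheses of (b). If $x\gamma e^Yx^{-1}\in K_L$ with $Y\in\kz_\eta$, then $Y$ is elliptic, and hence $L_\gamma$-conjugate into $\kt$. Elements of $K_L$ that are conjugate in $L$ are conjugate in $K_L$. So $u_s|_T$ is supported in small disjoint neighbourhoods of the $N_{K_L}(T)$-conjugates of $\gamma$. As $Z_K(T)=T$, Weyl's integration formula turns the left hand side of \eqref{eq phase} into
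\begin{equation}\label{eq torus}
\frac{(-1)^{|R^+(K_L)|}}{|W_\gamma|\vol(T)}\int_\kt\psi(H)\,e^{-i|H|^2/2s}\,(\cN\delta_L)(H_\gamma+H)\,dH,
\end{equation}
where $H_\gamma\in\kt$ is a logarithm of $\gamma$.

Let $\ell=\dim T$. Let $j=j_n+j_c$ be the number of positive roots of $L_\gamma$, of which $j_n$ are noncompact, and let $\varpi$ be their product. The function $H\mapsto\delta_L(H_\gamma+H)$ is skew under the reflections in these roots. So it equals $\varpi F$, where $F$ is invariant under these reflections and
\[
F(0)=e^{\rho_L(H_\gamma)}\prod_{\alpha\in R^+(L)\setminus R^+(L_\gamma)}(1-e^{-\alpha}(\gamma)).
\]
Note that $J=|F(0)|^2$ and $\overline{F(0)}=(-1)^{|R^+(L)|-j}F(0)$.

The polynomial $\varpi$ is harmonic, being skew of least degree. Hence we have Hecke's identity
\[
\varpi(H)\,e^{-i|H|^2/2s}=(is)^j\,\partial(\varpi)\,e^{-i|H|^2/2s}.
\]
Integrate by parts and apply stationary phase on $\kt$. The integral in \eqref{eq torus} becomes
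\[
(2\pi s)^{\ell/2}e^{-i\pi\ell/4}(-is)^j\Bigl(\partial(\varpi)\bigl(F\,\cN(H_\gamma+\cdot)\bigr)(0)+o(1)\Bigr).
\]
The functional $\partial(\varpi)|_{H=0}$ only sees the skew part of a function, and skew functions are divisible by $\varpi$. So the invariant factor $F$ may be replaced by $F(0)$. Also $\partial(\varpi)e^{\xi}(0)=(-1)^j\prod_{\alpha\in R^+(L_\gamma)}(\xi,\alpha)$ for $\xi\in i\kt^*$.

Now compare with \eqref{eq phase}, where $\dim\kz=\ell+2j$ and $\sigma=2j_n-2j_c-\ell$. The powers of $s$ agree, and we obtain
\[
\tau^0=\frac{(-1)^{|R^+(K_L)|+j_c}}{(2\pi)^j\,|W_\gamma|\vol(T)\,\overline{F(0)}}\sum_{w\in W_K}\det(w)\,e^{w\mu(H_\gamma)}\prod_{\alpha\in R^+(L_\gamma)}(w\mu,\alpha).
\]
After replacing $\overline{F(0)}$ by $F(0)$, the sign is $(-1)^{|R^+(L)\setminus R^+(K_L)|+j_n}$. Multiplying by the constant \eqref{eq vol} gives $I_L(\gamma)$.
\end{proof}

\subsection{Higher orbital integrals}

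Let $P=MAN$ be a parabolic subgroup. Choose an orthonormal basis $\{Y_i\}$ of $\kn$ consisting of root vectors for $\ka$, with roots $\alpha_i$. Put
\[
X_i=(Y_i-\theta Y_i)/\sqrt2,\qquad Z_i=(Y_i+\theta Y_i)/\sqrt2 .
\]
The $X_i$, together with an orthonormal basis $\{X'_k\}$ of $\kp\cap\km$, form an orthonormal basis of $\ka^\perp\subset\kp$. Let $\Delta'(Z)$ be the part of the sum \eqref{eq spin} in which both basis vectors lie in $\ka^\perp$. We identify $\ka^*$ with $\ka$, and write $\rho_N=\frac12\sum\alpha_i$.

For $z\in\ka^*_\C$, consider the functions $v\colon G\to V$ with
\[
v(naxk)=a^{\rho_N+z}\,V(k)^{-1}v(x),\qquad n\in N,\ a\in A,\ x\in M,\ k\in K.
\]
Restriction identifies them with $(C^\infty(M)\otimes V)^{K_M}$.

\begin{lemma}\label{lem descent}
On these functions, $D_W$ acts as $D(z)=c(z)+D'$, where
\[
D'=\sum_kR(X_k')\,c(X_k')+\sum_ic(X_i)\bigl(\Delta'(Z_i)+W(Z_i)\bigr).
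\]
The operator $D'$ is self-adjoint, and anticommutes with $c(\ka)$.
\end{lemma}

\begin{proof}
At points of $M$ we have $R(Y_i)v=0$, so $R(X_i)v=-R(Z_i)v=V(Z_i)v$. The $\ka$-directions contribute $c(\rho_N+z)$. Since $[H,Z_i]=\alpha_i(H)X_i$ for $H\in\ka$, we have $\Delta(Z_i)=\Delta'(Z_i)-\frac12c(\alpha_i)c(X_i)$. After multiplication by $c(X_i)$, the extra terms add up to $-c(\rho_N)$. This gives the formula.

The operator $D'$ is odd and only involves Clifford multiplication by $\ka^\perp$. It is self-adjoint because it is the action of $D_W$ in the unitary representation with $z=0$.
\end{proof}

Suppose that $r=\dim A$ is even. Then $V$ is the graded tensor product of $\Delta_\ka$ and $V'=\Delta_{\ka^\perp}\otimes W$, and $(M,V',D')$ is a triple as in Subsection \ref{sec alg}.

\begin{proposition}\label{prop reduce}
We have $\langle\Phi_{P,\gamma},\ind(D_W)\rangle=\tau_\gamma(\ind(D'))$, where the orbital integral on the right is taken in $M$.
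\end{proposition}

\begin{proof}
For $z=i\nu$, an element $\kappa\in\cA(G,V)$ acts on the functions above through the kernel
\[
\hat\kappa(\nu)(x)=\int_{A\times N}\kappa(xan)\,a^{\rho_N+i\nu}\,da\,dn
\]
in $\cA(M,V)$. The map $\kappa\mapsto\hat\kappa(\nu)$ is a homomorphism. By uniqueness for the wave equation, it takes $\varphi(D_W)$ to $\varphi(D(i\nu))$.

In the definition of $\Phi_{P,\gamma}$, substitute $g_j\cdots g_rk=k_jx_ja_jn_j$, as in \cite[Section 3.1]{HST}. The $K$-variables drop out by equivariance, and the remaining integrals form a convolution on $MA$ of the integrals of the $\kappa_j$ over $N$. The determinant is that of the logarithms of the $A$-arguments of $\kappa_1,\dots,\kappa_r$. The Fourier transform on $A$ turns these logarithms into derivatives in $\nu$. So, with $p_\nu=p(D(i\nu))$, the pairing is
\[
\tau_\gamma(\tr\Omega),\qquad\Omega=\mathrm{const}\int_{\ka^*}(p_\nu-p_0)(dp_\nu)^r,
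\]
with the same constant as for the group $A$.

The entries of $p_\nu-p_0$ are built from $D(i\nu)$ and integrals over $t\in[\frac12,\frac32]$ of the operators $e^{-tD(i\nu)^2}=e^{-t|\nu|^2}e^{-tD'^2}$. Hence the partial trace of $\Omega$ over $\Delta_\ka$ has the form
\[
\epsilon\,\varphi_1(D')+\varphi_2(D')+(\text{an odd operator}),
\]
where $\epsilon$ is the grading of $V'$. The even functions $\varphi_1,\varphi_2\in\cF$ do not depend on $D'$, so we can test them on matrices.

For $D'=\left(\begin{smallmatrix}0&y\\y&0\end{smallmatrix}\right)$, the number $\tr\Omega=2\varphi_2(y)$ is a multiple of the Chern number of a family of idempotents over $\ka^*$. It is therefore independent of $y$. It tends to $0$ as $y\to\infty$, so $\varphi_2=0$. For $V'=\C$ and $D'=0$ we get the spin Dirac operator of $A$, so $\varphi_1(0)=1$.

Thus the pairing is $\tau_\gamma(\str\varphi_1(D'))$, which equals $\tau_\gamma(\ind(D'))$ by Lemma \ref{lem MS}.
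\end{proof}

\begin{lemma}\label{lem support}
If $k\in K_M$ and $\chi_{V'}(k)\ne0$, then $k$ lies in a maximal torus of $K$ that is contained in $M$.
\end{lemma}

\begin{proof}
We have $\chi_{V'}(k)^2=\pm\chi_W(k)^2\det(1-\Ad k|_{\ka^\perp})$, so the fixed space of $k$ in $\kp$ is $\ka$. A maximal torus of $K$ containing $k$ therefore preserves $\ka$. It centralises $\ka$, because $B([Z,H],H')=B(Z,[H,H'])=0$ for $H,H'\in\ka$. So it lies in $K\cap MA=K_M$.
\end{proof}

\section{Contributions from cusps}

In this section, $G$ has real rank one and $\rank(G)=\rank(K)$. So $2m=1+m_1+m_2$, and $M$ is compact. We write $h_t=\str e^{-tD_W^2}$. This function is invariant under conjugation by $K$, so the integrals over $K$ in $\tau_{n_0}$, $\tau_\lambda$ and Theorem \ref{thm OW} can be dropped.

\subsection{Unipotent integrals}

The Taylor series of $Z\mapsto\chi_\Delta(e^Z)$ on $\kk$ starts with an invariant polynomial $\Pf$ of degree $m$. On $\kt$, it is the product of the noncompact positive roots. We write $Y=Y_\kk+Y_\kp$ for the Cartan decomposition.

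\begin{lemma}\label{lem unip}
The integrals $\int_\kn h_t(e^Y)\,dY$ and $\int_\kn h_t(e^Y)\log|Y_\lambda|\,dY$ tend to $0$ as $t\to0$. For a unit vector $Y\in\kn_{2\lambda}$,
\[
\tau_{e^Y}(h_t)=t^{(m_2-1)/2}\Bigl(\frac{\dim(W)\Pf(Y_\kk)}{(4\pi)^m}\int_0^\infty x^{m+b-1}e^{-x^2/8}\,dx+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
We have $d(K,e^YK)\ge\mathrm{const}\cdot\log(1+|Y|)$ on $\kn$. So by \eqref{eq cgt}, the complement of any neighbourhood of $Y=0$ contributes $O(t^\infty)$ to these integrals.

For small $Y$, write $e^Y=e^Xe^Z$ with $X=Y_\kp+O(|Y|^2)\in\kp$ and $Z=Y_\kk+O(|Y|^2)\in\kk$. The heat expansion gives
\[
h_t(e^Y)\sim(4\pi t)^{-m}e^{-|X|^2/4t}\sum_{j\ge0}t^j\str\bigl(\Theta_j(X)V(e^Z)\bigr),\qquad\Theta_0(0)=1.
\]
The Taylor term of degree $i$ of $\Theta_j$ has Clifford degree at most $2j+i$. This is Getzler's count, which follows by induction from the transport equations; see \cite[Section 4.3]{BGV} or \cite[Chapter 12]{Roe}. By \eqref{eq spin}, the Taylor term of degree $k$ of $V(e^Z)$ has Clifford degree at most $2k$.

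The supertrace vanishes below Clifford degree $2m$. So a monomial $t^jX^iZ^k$ contributes only if $2j+i+2k\ge2m$. In that case $2j+i+k\ge m$, with equality only if $i=j=0$ and $k=m$. Since $|Y_\kp|^2=|Y|^2/2$, there is a $c>0$ such that
\begin{multline*}
h_t(e^Y)=(4\pi t)^{-m}e^{-|Y|^2/8t}\dim(W)\Pf(Y_\kk)\\
+O\bigl(t^{-m}(|Y|+\sqrt t)^{m+1}e^{-c|Y|^2/t}\bigr)+O(t^m).
\end{multline*}

Now replace $Y$ by $\sqrt t\,Y$. The formula for $\tau_{e^Y}(h_t)$ follows, because $b-m=(m_2-1)/2$. As $\dim\kn=2m-1$, the two integrals over $\kn$ are $O(t^{(m-1)/2}|\log t|)$. This tends to zero if $m\ge2$. If $m=1$, the leading term is odd in $Y$ and integrates to zero, and the rest is $O(\sqrt t\,|\log t|)$.
\end{proof}

\subsection{The scattering terms}

Since $M$ is compact, the operator $D'$ of Lemma \ref{lem descent} is an endomorphism of $V$, and $(\pi_z\otimes V)^K=V^{\oplus l}$. Put $c_\ka=c(H_\ka)$ and $Q=c_\ka^{-1}D'$. Then $Q$ is even, self-adjoint and $M$-invariant, it anticommutes with $c_\ka$, and
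\[
D(z)=c_\ka(z+Q),\qquad D(z)^2=Q^2-z^2 .
\]
Parthasarathy's formula \cite{Par} says that $D_W^2$ is $|\mu|^2-|\rho_G|^2$ minus the Casimir element. On the part of $V$ of type $\xi-\rho_M$ for $\km$, the Casimir element acts in $\pi_z$ by $z^2+|\xi|^2-|\rho_G|^2$. Hence on that part,
\begin{equation}\label{eq Q2}
Q^2=|\mu|^2-|\xi|^2 .
\end{equation}
Let $Q^+=Q|_{V^+}$. Then $\mathcal H^+=(\ker Q^+)^{\oplus l}$.

\begin{lemma}\label{lem scat}
We have $\tau_\res(h_t)=2\Tr(C(0)|_{\mathcal H^+})$, and
\[
\lim_{t\to0}\frac1{4\pi}\int_\R\Tr\bigl(C(i\nu)^{-1}C'(i\nu)\pi_{i\nu}(h_t)\bigr)\,d\nu=\frac l2\sign(Q^+),
\]
where $\sign$ denotes the signature.
\end{lemma}

\begin{proof}
The scattering matrix acts on $V^{\oplus l}$ as an even operator with
\begin{equation}\label{eq intertwine}
C(z)D(z)=D(-z)C(z).
\end{equation}
In particular, it commutes with $Q^2$.

As $C(0)$ commutes with the odd operator $D(0)$, the supertrace $\tau_\res(h_t)=\str(C(0)e^{-tQ^2})$ reduces to the kernel of $Q$. On that kernel, \eqref{eq intertwine} says that $C(z)$ anticommutes with $c_\ka$. So the even and odd parts have opposite traces, which gives the first claim.

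Now restrict to an eigenspace of $Q^2$ in $V^{\oplus l}$. Taking determinants in \eqref{eq intertwine} gives
\[
\frac{\det C^+(z)}{\det C^-(z)}=\frac{\det(Q^++z)}{\det(Q^+-z)} .
\]
So on this eigenspace, $\str(C(z)^{-1}C'(z))$ is the sum of $2y/(y^2-z^2)$ over the eigenvalues $y$ of $Q^+$. The expression in the second claim is therefore
\[
\frac l{4\pi}\sum_y\int_\R\frac{2y}{y^2+\nu^2}\,e^{-t(y^2+\nu^2)}\,d\nu ,
\]
where $y$ now runs over the eigenvalues of $Q^+$ on $V^+$, with multiplicities. Each integral tends to $2\pi\sgn(y)$.
\end{proof}

\subsection{A signature}

\begin{lemma}\label{lem sign}
If $\mu$ is regular, then $Q$ is invertible. For every $\mu$,
\[
\sign(Q^+)=(-1)^m\varepsilon\sum_{w\in W_K^\mu}\det(w)\sgn\bigl((w\mu,\beta)\bigr)\,d^M_{w\mu}.
\]
\end{lemma}

\begin{proof}
The centraliser of $\kt_M$ in $\kn$ is a line, the real root space of $\ka\oplus\kt_M$. Let it be spanned by the basis vector $Y_0$. Then $\kt=\kt_M\oplus\R Z_0$, and $H_\ka$ and $X_0$ span the plane in $\kp$ belonging to $\pm\beta$. Let $\kq$ be the span of the $Z_j$ with $j\ge1$, so that
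\[
\kk\ominus\kt=(\km\ominus\kt_M)\oplus\kq .
\]
We identify $\kq$ with a subspace of $\kp$ by the $\kt_M$-equivariant isometry $Z_j\mapsto X_j$. Then $\Delta=\Delta_\beta\otimes\Delta_\kq$, graded so that $\chi_\Delta=(e^{\beta/2}-e^{-\beta/2})\chi_\kq$.

Suppose that $\xi-\rho_M$ is a weight of $\kt_M$ in $V$. By the decomposition of $\kk\ominus\kt$, we have $\xi=\zeta|_{\kt_M}$, where $\zeta$ is a weight of $W$ plus a sum $\frac12\sum_{\alpha\in R^+(K)}\pm\alpha$. So $|\xi|\le|\zeta|\le|\mu|$. Equality throughout forces $\zeta\in W_K\mu$ and $(\zeta,\beta)=0$. By \eqref{eq Q2}, this proves the first claim.

For the second, we compute
\[
\tr\bigl(Q^+V(e^H)\bigr)=\tfrac12\str\bigl(c_\ka^{-1}D'V(e^H)\bigr)
\]
for generic $H\in\kt_M$. With $c_i=c(X_i)$ and the alternating form $\omega(X,Y,Z)=B([X,Y],Z)$, we have
\[
D'=\sum_ic_iW(Z_i)+\tfrac14\sum_{i,j,k}\omega(Z_i,X_j,X_k)\,c_ic_jc_k .
\]
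The supertrace only sees the product of all Clifford generators, and $\Delta(e^H)$ does not involve $c_0$. So only the terms of $D'$ containing $c_0$ exactly once contribute. Using $[Z_j,X_j]\in\ka$, we find that they add up to $c_0(W(Z_0)+E)$, where
\[
E=\tfrac14\sum_{j,k\ge1}\bigl(\omega(Z_0,X_j,X_k)+\omega(X_0,Z_j,X_k)+\omega(X_0,X_j,Z_k)\bigr)c_jc_k .
\]
Expanding $\omega(Y_0,Y_j,Y_k)=0$, with $\sqrt2\,Y_i=Z_i+X_i$, shows that the coefficient in brackets is $-\omega(Z_0,Z_j,Z_k)=\langle[Z_0,Z_j],Z_k\rangle$. So $E$ is the spin lift of the compression of $\ad Z_0$ to $\kq$.

The square of the spinor supertrace of $g\in\mathrm{Spin}(\kq)$ is $\pm\det(1-g)$. Taking logarithmic derivatives gives
\[
\frac{\str_{\Delta_\kq}(E\,\Delta_\kq(e^H))}{\chi_\kq(H)}=\tfrac12\tr_\kq\bigl(\ad Z_0\,(1-e^{-\ad H})^{-1}\bigr)=\partial_{Z_0}\log\delta_K(H).
\]
For the last equality, note that the trace may be taken over $\kk\ominus\kt$, because $B([Z_0,\km],\km)=0$.

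By \eqref{eq spin}, $Z_0$ acts on $\Delta_\beta$ as $\frac12|\beta|\,c_\ka^{-1}c_0$. So $c_\ka^{-1}c_0=\pm\beta(Z_0)/|\beta|$ on $\Delta_\beta^\pm$. Combining these facts with $\delta_K\chi_W=\cN$, we get
\begin{equation}\label{eq trQ}
\tr\bigl(Q^+V(e^H)\bigr)=\frac{\beta(Z_0)}{|\beta|}\,\frac{\chi_\kq(H)}{\delta_K(H)}\,(\partial_{Z_0}\cN)(H).
\end{equation}

By the Cayley transform, the roots $\alpha\neq\beta$ with $(\alpha,\beta)>0$ restrict to the weights of $\kt_M$ in $\kq_\C$. So on $\kt_M$,
\[
\delta_K\chi_\kq=\frac{\delta_G}{e^{\beta/2}-e^{-\beta/2}}=\varepsilon\,\delta_M\det(1-e^{\ad H}|_\kq)=(-1)^{m-1}\varepsilon\,\delta_M\chi_\kq^2 .
\]
Thus $\chi_\kq/\delta_K=(-1)^{m-1}\varepsilon/\delta_M$. Since $\beta(Z_0)\zeta(Z_0)=-(\zeta,\beta)$ for $\zeta\in i\kt^*$, the equality \eqref{eq trQ} becomes
\[
\delta_M(H)\tr\bigl(Q^+V(e^H)\bigr)=(-1)^m\varepsilon\sum_{w\in W_K}\det(w)\frac{(w\mu,\beta)}{|\beta|}\,e^{w\mu(H)} .
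\]

Let $\xi$ be strictly dominant for $M$. By Weyl's character formula, the coefficient of $e^\xi$ on the left is the trace of $Q^+$ on the multiplicity space of the type $\xi-\rho_M$. By \eqref{eq Q2}, this trace is $(|\mu|^2-|\xi|^2)^{1/2}$ times the signature on that space. On the right, each $w$ with $w\mu|_{\kt_M}=\xi$ has $|(w\mu,\beta)|/|\beta|=(|\mu|^2-|\xi|^2)^{1/2}$. So the signature on the multiplicity space is
\[
(-1)^m\varepsilon\sum_{w\mu|_{\kt_M}=\xi}\det(w)\sgn\bigl((w\mu,\beta)\bigr).
\]
This also holds if $|\xi|=|\mu|$, when both sides vanish. Multiply by the dimension $d^M_\xi$ and sum over $\xi$.
\end{proof}

\subsection{Proofs of the index theorems}\label{sec proofs}

\begin{proof}[Proof of Theorem \ref{thm ss}]
The group $K$ is connected, and $\delta_K^2\chi_V=(\delta_K\chi_W)(\delta_K\chi_\Delta)=\cN\delta_G$. So Proposition \ref{prop orb} gives (b) and (c). If $\gamma$ is central, then $W_\gamma=W_K$ and all terms of $I_G(\gamma)$ are equal, which gives (a).
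\end{proof}

\begin{proof}[Proof of Theorem \ref{thm higher}]
If $P$ is maximal cuspidal, then $\dim\ka^\perp$ is even, and hence so is $r$. So we may assume that $r$ is even. By Proposition \ref{prop reduce}, the pairing is $\tau_\gamma(\ind(D'))$. By Lemma \ref{lem support}, $\chi_{V'}$ vanishes outside $K_M^0$, and vanishes identically unless $P$ is maximal cuspidal. In the maximal case, $\delta_{K_M}^2\chi_{V'}=\cN\delta_M$ by our choice of orientation. Now apply Proposition \ref{prop orb} with $L=M$. Part (a) is a case of (c), because the centre of $M$ lies in $Z_K(T)=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cusp}]
By \eqref{eq heat}, we may evaluate each trace on $h_t$ and let $t\to0$. Part (b) is contained in Lemma \ref{lem unip}. Part (c) follows from Lemmas \ref{lem scat} and \ref{lem sign}. For (d), use Theorem \ref{thm OW}. The weighted integral tends to $0$ by Lemma \ref{lem unip}, and the scattering term tends to $\frac l2\sign(Q^+)$ by Lemma \ref{lem scat}. This signature is given by Lemma \ref{lem sign}.

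For (a), Lemma \ref{lem unip} gives zero if $m_2>1$. If $m_2=1$, then the noncompact simple factor of $\kg$ is $\mathfrak{su}(m,1)$ and $b=m$. We may take $\log n_0=Y_0$, whose component in $\kk$ is $Z_0/\sqrt2$. The integral in Lemma \ref{lem unip} equals $\frac12\,8^m(m-1)!$, so
\[
\tau_{n_0^{\pm1}}(\ind(D_W))=(\pm1)^m\,\frac{(m-1)!}{2}\Bigl(\frac{\sqrt2}{\pi}\Bigr)^m\Pf(Z_0)\dim(W).
\]
The two terms cancel if $m$ is odd.

Let $m$ be even. One noncompact positive root has modulus $|\beta|$ at $Z_0$, and the other $m-1$ have modulus $|\beta|/2$. Up to a common sign, their values at $Z_0$ are positive multiples of their values at $\mathrm{diag}(i,\dots,i,-mi)$. So $\Pf(Z_0)=2\varepsilon'(|\beta|/2)^m$. Finally, $|\beta|^2=1/(m+1)$ for the Killing form, and $\mathrm{area}(S^{2m-1})=2\pi^m/(m-1)!$. Adding the two terms gives the stated value.
\end{proof}

\end{document}
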